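\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}
\usepackage[margin=1.1in]{geometry}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}
\def\theta{\vartheta}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Undecidability in Potential Theory with Multivariate Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schoenberg's theorem tells exactly which pairwise interaction energies on the sphere are minimized by the uniform measure. We show that it has no effective counterpart for interactions between three or more particles. No algorithm can decide whether the uniform measure minimizes the energy of a given three-input polynomial kernel on all spheres, even when it is known to be a local minimizer on each of them. For piecewise linear kernels the question is undecidable on every individual sphere, including the circle. With two inputs, both questions can be answered by inspection. This settles in the negative the characterization problem raised by Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk, and disproves the criterion that they conjectured.
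\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

One of the first things one wants to know about an interaction between particles on the sphere $\mathbb S^{d-1}\subset\mathbb R^d$ is whether it spreads them out evenly. For pairwise energies
\begin{equation}\label{e.two}
I_F(\mu)=\iint F(\langle x,y\rangle)\,d\mu(x)\,d\mu(y),
\end{equation}
the answer goes back to Schoenberg \cite{S}: the uniform probability measure $\sigma$ is a minimizer exactly when $F$ is positive definite up to an additive constant. In particular, for a polynomial $F$, the measure $\sigma$ is a minimizer on every sphere if and only if all coefficients of $F$, apart from the constant term, are nonnegative.

Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk \cite{BFGMPV1} developed a potential theory for kernels with $n\ge3$ inputs. The first case is that of the energies
\begin{equation}\label{e.three}
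I_F(\mu)=\iiint F(u,v,t)\,d\mu(x)\,d\mu(y)\,d\mu(z),\qquad u=\langle x,y\rangle,\quad v=\langle y,z\rangle,\quad t=\langle z,x\rangle .
\end{equation}
The main general problem left open in their work is to characterize the kernels for which $\sigma$ is a minimizer. They found a sufficient condition, conditional $n$-positive definiteness, and showed that it is not necessary. They also found a necessary condition: the two-input kernel obtained by integrating out $n-2$ variables against $\sigma$ must be conditionally positive definite. They conjectured that this second condition is sufficient, which would mean that $\sigma$ is a global minimizer whenever it is a local one. Particular kernels have since been handled in \cite{BFGMPV2} by the semidefinite programming method of \cite{BV,CW,Mu}.

In the present paper we prove that no effective characterization exists, already for three inputs.
\begin{enumerate}[(i)]
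\item \emph{There is no algorithm which, given a symmetric polynomial $F(u,v,t)$ with integer coefficients, decides whether $\sigma$ minimizes $I_F$ on every sphere} (Theorem \ref{t.poly}). This remains true for kernels for which $\sigma$ is known to be a local minimizer on every sphere.
\item \emph{For each fixed $d\ge2$, there is no algorithm which, given a symmetric piecewise linear function $F(u,v,t)$, decides whether $\sigma$ minimizes $I_F$ on $\mathbb S^{d-1}$} (Theorem \ref{t.pl}).
\item Consequently, no system of algorithmically checkable certificates, such as sum-of-squares identities with any number of auxiliary points, can establish the optimality of $\sigma$ in all cases where it holds. Moreover, the first dimension in which $\sigma$ fails to be optimal has no computable bound (Corollary \ref{c.limits}).
\end{enumerate}
The hypotheses in (i) and (ii) are sharp in two respects. With two inputs both problems are trivial, and the intersection of the two settings, a polynomial kernel on one sphere, is decidable. The conjecture of \cite{BFGMPV1} is refuted by (i), but this by itself does not require undecidability, and we also give an elementary counterexample for each $d\ge3$.

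The closest earlier result known to us is the theorem of Hatami and Norine \cite{HN} that linear inequalities between subgraph densities are undecidable; see also \cite{BRW}. Those inequalities involve graphs with arbitrarily many vertices, which corresponds to an unbounded number of inputs, and their proofs rest on Hilbert's tenth problem. Our proof of (i) uses tilings instead. Tilings were encoded by constraints on triangles in the work of Hirsch and Hodkinson \cite{HH} on relation algebras, and by local Hamiltonians in the work of Cubitt, P\'erez-Garc\'ia, and Wolf \cite{CPW}. The proof of (ii) uses Conway's universal iterations \cite{C}. We realize them as operators acting on Fourier coefficients, much as Berg and Meinardus \cite{BM} treat the Collatz map through power series.

The main obstacle in (i) is that $\sigma$ has full support. If it is to be a minimizer, the second variation of the energy must be nonnegative in every dimension, which rules out the usual pair penalties for unwanted inner products. We build an energy with two wells. One contains $\sigma$, and the other contains few-distance sets that encode tilings. A periodic tiling produces a configuration of energy zero. If there is no such tiling, the second well lies above a fixed negative power of $d$, and we can place the energy of $\sigma$ strictly between these two levels in all dimensions at once.

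The paper is organized as follows. Section \ref{s.back} fixes the notation and states the results that we quote. Section \ref{s.first} treats the decidable cases and the explicit counterexample. In Section \ref{s.tile} we express tilings through three-point constraints. Sections \ref{s.poly} and \ref{s.pl} contain the two main theorems, and Section \ref{s.cons} draws the consequences.

We work with three inputs throughout. Summing $F$ over all triples among $n$ points multiplies the energy of a probability measure by $\binom n3$, so all the negative results carry over to every $n\ge3$.

\section{Background and definitions}\label{s.back}

We always assume that $d\ge2$, that kernels are continuous, and that energies are minimized over the set $\mathbb P(\mathbb S^{d-1})$ of Borel probability measures. A three-input kernel is \emph{symmetric} if $F$ is invariant under permutations of $u,v,t$. A function is \emph{piecewise linear} if it is given by a finite expression formed from the variables and rational constants by taking sums, rational multiples, maxima, and minima.

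We call $\sigma$ a \emph{local minimizer} if it minimizes the energy over some weak-$*$ neighborhood of $\sigma$. This is stronger than the directional notion used in \cite{BFGMPV1}. By \cite[Theorem 5.3]{BFGMPV1}, it therefore implies that the potential
\[
U_F^\sigma(x,y)=\int F(u,v,t)\,d\sigma(z)
\]
is conditionally positive definite. The conjecture mentioned above, for $n=3$, asserts that this property of $U_F^\sigma$ forces $\sigma$ to be a global minimizer.

The following form of Schoenberg's theory is standard; see \cite{S} and \cite[Section 5]{BFGMPV1}.

\begin{theorem}\label{t.sch}
The measure $\sigma$ minimizes \eqref{e.two} on $\mathbb S^{d-1}$ if and only if $F(\langle x,y\rangle)-I_F(\sigma)$ is positive definite on $\mathbb S^{d-1}$. A kernel $F(\langle x,y\rangle)$ is positive definite on all spheres if and only if $F(t)=\sum_{k\ge0}a_kt^k$ with $a_k\ge0$ and $\sum a_k<\infty$.
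\end{theorem}

We use Tarski's theorem \cite{T} that first-order statements about real numbers, formed from polynomial inequalities with rational coefficients, are decidable. We also need two classical undecidable problems.

A \emph{Wang tile} is a unit square with labelled sides. A \emph{tiling} by a finite set $\mathcal T$ of tiles places an unrotated tile at each point of $\mathbb Z^2$ so that touching sides have equal labels. It is \emph{periodic} if it is invariant under $L\mathbb Z^2$ for some $L\ge1$.

\begin{theorem}[Gurevich and Koryakov \cite{GK}]\label{t.gk}
No algorithm decides whether a given finite set of Wang tiles admits a periodic tiling.
\end{theorem}

A \emph{program} consists of a positive integer $N$ and a list of positive fractions $a_1/b_1,\dots,a_\ell/b_\ell$ in lowest terms. For $k\in\mathbb Z$ put $T(k)=ka_i/b_i$, where $i$ is the first index with $b_i\mid k$. If there is no such index, $k$ is called \emph{terminal} and $T(k)$ is undefined. The program \emph{halts} if the orbit $N,T(N),T^2(N),\dots$ reaches a terminal integer.

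\begin{theorem}[Conway \cite{C}]\label{t.con}
No algorithm decides whether a given program halts.
\end{theorem}

\section{First principles}\label{s.first}

We begin with the cases in which the optimality of $\sigma$ can be decided.

\begin{proposition}\label{p.two}
Consider the two-input energy \eqref{e.two}.
\begin{enumerate}[(i)]
\item If $F(t)=\sum a_kt^k$ is a polynomial, then $\sigma$ minimizes $I_F$ on every sphere if and only if $a_k\ge0$ for all $k\ge1$.
\item If $F$ is piecewise linear and $d$ is fixed, then $\sigma$ minimizes $I_F$ on $\mathbb S^{d-1}$ if and only if $F(t)=a+bt$ on $[-1,1]$ with $b\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both conditions are sufficient, because $t^k$ is positive definite and $I_{t^k}(\mu)=I_{t^k}(\sigma)+I_{t^k}(\mu-\sigma)$.

For necessity in (i), note that positive definiteness passes to spheres of lower dimension, and that $I_F(\sigma)\to F(0)$ as $d\to\infty$. Hence $F-F(0)$ is positive definite on all spheres, and Theorem \ref{t.sch} applies.

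In (ii), restriction to a great circle gives $F(\cos\varphi)-I_F(\sigma)=\sum c_k\cos k\varphi$ with $c_k\ge0$. The left side is smooth near $\varphi=0$. Fatou's lemma, applied to its second differences at $0$, gives $\sum k^2c_k<\infty$. Thus $F(\cos\varphi)$ is of class $C^2$ everywhere, so $F$ has no breakpoints in $(-1,1)$. Finally, $b=c_1\ge0$.
\end{proof}

\begin{proposition}\label{p.tarski}
Given $d$ and $F\in\mathbb Q[u,v,t]$, one can decide whether $\sigma$ minimizes $I_F$ on $\mathbb S^{d-1}$.
\end{proposition}

\begin{proof}
The energy depends only on the moments of $\mu$ of degree at most $\deg F$, and $I_F(\sigma)$ is a computable rational number. By Carath\'eodory's theorem, it suffices to compare $\sigma$ with measures that have an explicitly bounded number of atoms. The resulting statement is covered by Tarski's theorem.
\end{proof}

The conjecture of \cite{BFGMPV1} already fails for a family of kernels that appears, with other values of the parameter, in Section 6 of that paper.

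\begin{proposition}\label{p.example}
Let $d\ge3$ and $\frac{3d}{d+1}<a<d$, and put $F=u^2+v^2+t^2-a\,uvt$. Then $U_F^\sigma$ is positive definite and $\sigma$ is a local minimizer of $I_F$ on $\mathbb S^{d-1}$, but $\sigma$ is not a global minimizer.
\end{proposition}

\begin{proof}
We have $U_F^\sigma=(1-a/d)u^2+2/d$. Write $\int xx^T\,d\mu(x)=\frac1d\mathrm{Id}+X$, so that $\tr X=0$. Then
\[
I_F(\mu)-I_F(\sigma)=3(1-a/d)\tr X^2-a\tr X^3,
\]
which is nonnegative when $X$ is small. On the other hand, a Dirac mass has energy $3-a$, and this is less than $I_F(\sigma)=3/d-a/d^2$ when $a>3d/(d+1)$.
\end{proof}

\section{Tilings and three-point constraints}\label{s.tile}

Fix a nonempty finite set $\mathcal T$ of Wang tiles, and let $\Delta=\{\pm e_1,\pm e_2,\pm(e_1+e_2)\}\subset\mathbb Z^2$. A \emph{state} is a pair consisting of a tile and a \emph{position} in $(\mathbb Z/4\mathbb Z)^2$. Two positions are \emph{adjacent} if they differ by an element of $\Delta$ modulo $4$.

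A \emph{color} is an unordered pair of states with adjacent positions, subject to one condition: if the positions differ by $\pm e_1$ or $\pm e_2$, then the two tiles, placed next to each other accordingly, have equal labels on their common side.

\begin{definition}
A \emph{patch} is a nonempty finite simple graph, with a color assigned to each edge, in which any two distinct edges $xy$ and $xz$ satisfy the following rules.
\begin{enumerate}[(P1)]
\item Their colors are $\{\theta,\theta'\}$ and $\{\theta,\theta''\}$, where $\theta'$ and $\theta''$ have different positions.
\item If these two positions are adjacent, then $yz$ is an edge and its color is $\{\theta',\theta''\}$.
\end{enumerate}
\end{definition}

The rules involve only three vertices at a time. Hence a colored graph is a patch if and only if all of its induced subgraphs on three vertices are patches.

\begin{lemma}\label{l.patch}
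Every vertex of a patch has degree at most $6$. A $6$-regular patch exists if and only if $\mathcal T$ admits a periodic tiling.
\end{lemma}

\begin{proof}
By (P1), the colors at a vertex $x$ are distinct, pairwise intersecting two-element sets. If there are at least four of them, they have a common element $\theta(x)$. Their remaining elements occupy distinct positions adjacent to that of $\theta(x)$, so there are at most six.

Suppose that the patch is $6$-regular. For each vertex $x$ and each $e\in\Delta$ there is a unique neighbor $S_ex$ such that the edge joining them has color $\{\theta(x),\theta'\}$, where the position of $\theta'$ is that of $\theta(x)$ plus $e$.

Choose any $e'\in\Delta$ with $e'-e\in\Delta$; such a vector exists for every $e$. Let $y=S_ex$ and $z=S_{e'}x$, and let $\{\theta(x),\theta''\}$ be the color of $xz$. By (P2), $yz$ is an edge of color $\{\theta',\theta''\}$. The state $\theta(y)$ belongs to the colors of both $yx$ and $yz$, so $\theta(y)=\theta'$. It follows that
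\[
S_{-e}S_ex=x\qquad\text{and}\qquad S_{e'-e}S_ex=S_{e'}x.
\]
Taking $e'=e_1+e_2$ and $e=e_1,e_2$, we see that $S_{e_1}$ and $S_{e_2}$ are commuting permutations of a finite set. Placing the tile of $\theta(S_{e_1}^iS_{e_2}^jx)$ at $(i,j)$ gives a periodic tiling.

Conversely, take a tiling invariant under $L\mathbb Z^2$, where we may assume that $4\mid L$. Join two points of $(\mathbb Z/L\mathbb Z)^2$ if they differ by an element of $\Delta$. Give each point the state formed by its tile and its residue modulo $4$, and color each edge by the states of its endpoints. Then (P1) is clear. For (P2), observe that if $e,e'\in\Delta$ and $e'-e$ is congruent modulo $4$ to an element of $\Delta$, then no coordinate of $e'-e$ equals $\pm2$, and therefore $e'-e\in\Delta$.
\end{proof}

When no regular patch exists, the defect can be detected by a quadratic form, at the cost of only a polynomial loss.

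\begin{lemma}\label{l.weights}
Suppose that $\mathcal T$ admits no periodic tiling. If the vertices of a patch carry nonnegative weights $w_x$ with $\sum w_x=1$, then
\[
6\sum_xw_x^2-2\sum_{\textup{edges }xy}w_xw_y\ \ge\ \frac18\Big(\sum_xw_x^2\Big)^3 .
\]
\end{lemma}

\begin{proof}
The left side equals
\[
\sum_x(6-\deg x)w_x^2+\sum_{\text{edges }xy}(w_x-w_y)^2,
\]
and all these terms are nonnegative. Let $x_0$ be a vertex of maximal weight $w$, so that $w\ge\sum w_x^2$. Its connected component is a patch, and hence is not $6$-regular. Thus there is a simple path $x_0,x_1,\dots$ that ends at a vertex of degree less than $6$.

If all weights on this path are at least $w/2$, its last vertex contributes at least $w^2/4\ge w^3/8$. Otherwise, let $x_j$ be its first vertex of weight less than $w/2$. Then $j\le2/w$, since the total weight is $1$. By the Cauchy--Schwarz inequality, the first $j$ edges contribute at least $(w/2)^2/j\ge w^3/8$.
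\end{proof}

\section{Polynomial kernels on all spheres}\label{s.poly}

We now come to the first main result.

\begin{theorem}\label{t.poly}
From a finite set $\mathcal T$ of Wang tiles one can compute a symmetric polynomial $F\in\mathbb Z[u,v,t]$ with the following properties.
\begin{enumerate}[(i)]
\item For every $d\ge2$, the measure $\sigma$ is a local minimizer of $I_F$ on $\mathbb S^{d-1}$.
\item If $\mathcal T$ admits no periodic tiling, then $\sigma$ minimizes $I_F$ on $\mathbb S^{d-1}$ for every $d\ge2$.
\item If $\mathcal T$ admits a periodic tiling, then for all sufficiently large $d$ the measure $\sigma$ does not minimize $I_F$ on $\mathbb S^{d-1}$.
\end{enumerate}
In particular, no algorithm decides whether $\sigma$ minimizes a given three-input polynomial energy on all spheres.
\end{theorem}

The kernel will be a polynomial in the $m$th powers of the inner products, where the even integer $m\ge10$ is chosen at the very end. Throughout this section, $c$ and $C$ denote positive rational constants, which may change from line to line. They \emph{can be computed from $\mathcal T$ and do not depend on $d$, $m$, or $\mu$}. Indeed, each is obtained by arithmetic operations from bounds for explicit semialgebraic functions on $[0,1]$ or $[0,1]^3$, and such bounds can be found by Tarski's theorem.

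\subsection{Construction of the kernel}
Assign to the colors distinct rational numbers in $(\frac12,\frac{13}{24}]$, called \emph{color values}. Let $\mathcal A$ consist of these numbers together with $\frac12$ and $1$, and put $r=|\mathcal A|$. The value $\frac12$ will stand for a non-edge, and the value $1$ for a pair of coinciding vertices. Let $\mathcal Z\subset\mathcal A^3$ consist of
\begin{itemize}
\item all permutations of the triples $(1,a,a)$ with $a\in\mathcal A$;
\item all triples that do not contain $1$ and describe the three pairs of vertices of a three-vertex patch.
\end{itemize}
Define
\[
p(s)=\prod_{a\in\mathcal A}(1-s/a)^2 .
\]
Let $\psi$ be the polynomial of degree at most $r$ with $\psi(0)=\psi(\frac12)=0$, $\psi(1)=6$, and $\psi=-1$ at every color value. Put $M=4r+2|\mathcal Z|+2$ and $g(s)=s+s^2+\dots+s^M$. Division with remainder gives
\[
g(s)=s\,p(s)h(s)+\rho(s),\qquad \deg\rho\le2r,\quad\rho(0)=0 .
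\]
For $\mathbf s=(s_1,s_2,s_3)$ consider the polynomials
\begin{align*}
\Phi_1&=s_1p(s_2),\qquad\quad \Phi_2=s_1s_2\prod_{\zeta\in\mathcal Z}|\mathbf s-\zeta|^2,\qquad\quad\Phi_3=\psi(s_1)\psi(s_2),\\
\Phi_0&=g(s_1)-\rho(s_1)\big(1-p(s_2)\big)=s_1p(s_1)h(s_1)+\rho(s_1)p(s_2).
\end{align*}
The first three enforce, respectively, the allowed values, the rules of a patch, and regularity. The role of $\Phi_0$ is to make $\sigma$ stable.

Write $s(x,y)=\langle x,y\rangle^m\in[0,1]$, and substitute $s_1=s(x,y)$, $s_2=s(x,z)$, $s_3=s(y,z)$. Let $J_i(\mu)$ be the integral of $\Phi_i$ against $\mu\otimes\mu\otimes\mu$. Then $J_1,J_2\ge0$, and
\begin{equation}\label{e.J3}
J_3(\mu)=\int\Big(\int\psi(s(x,y))\,d\mu(y)\Big)^2d\mu(x)\ \ge\ \Big(\iint\psi(s)\,d\mu\,d\mu\Big)^2 .
\end{equation}
The two wells of the energy correspond to the smallness of the two quantities
\[
\alpha(\mu)=\iint s\,d\mu\,d\mu,\qquad\beta(\mu)=\iint p(s)\,d\mu\,d\mu .
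\]

\begin{lemma}\label{l.wells}
For every $\mu\in\mathbb P(\mathbb S^{d-1})$ we have $\alpha(\mu)\beta(\mu)\le CJ_1(\mu)$ and $|J_0(\mu)|\le CJ_1(\mu)$.
\end{lemma}

\begin{proof}
On $[0,1]$ we have $s+p(s)\ge c$ and $p(s)\le C$. Hence, for any points $x,y,z,w$,
\[
c\,s(x,y)\,p(s(z,w))\le s(z,x)\,p(s(z,w))+C\,s(x,y)\,p(s(x,z)),
\]
as one sees by multiplying $s(x,y)p(s(z,w))$ by $s(x,z)+p(s(x,z))$. Integration gives the first bound.

In the same way, $c\,s_1p(s_1)\le s_2p(s_1)+Cs_1p(s_2)$, so that $\iint s\,p(s)\,d\mu\,d\mu\le CJ_1(\mu)$. Since $\rho(0)=0$, we have $|\Phi_0|\le C\big(s_1p(s_1)+s_1p(s_2)\big)$, and the second bound follows.
\end{proof}

Choose a positive integer $\Lambda$ such that $|J_0|\le(\Lambda-1)J_1$, and set
\[
\Phi=\Phi_0+\Lambda\Phi_1+\Phi_2+\Phi_3,\qquad J=J_0+\Lambda J_1+J_2+J_3 .
\]
The polynomial $\Phi$ does not depend on $m$, and
\begin{equation}\label{e.lower}
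J(\mu)\ge J_1(\mu)+J_2(\mu)+J_3(\mu)\ge0 .
\end{equation}
Since $p(0)=1$ and $\psi(0)=\rho(0)=0$, we can also write
\begin{equation}\label{e.split}
\Phi=\Lambda s_1+g(s_1)+H(s_1,s_2,s_3),\qquad s_1s_2\mid H,\quad\deg H\le M .
\end{equation}
Let $F(u,v,t)$ be the sum of $\Phi(u^m,v^m,t^m)$ over all six permutations of $u,v,t$, multiplied by a positive integer that clears the denominators. Then $I_F$ is a positive multiple of $J$, so it suffices to study $J$.

\subsection{The well containing the uniform measure}
The next lemma holds whether or not a periodic tiling exists.

\begin{lemma}\label{l.near}
There is a rational $\eta>0$, computable from $\mathcal T$ and independent of $d$ and $m$, such that $J(\mu)\ge J(\sigma)$ whenever $\alpha(\mu)\le\eta$.
\end{lemma}

\begin{proof}
For a finite signed measure $\nu$, define the moment tensors $T_k(\nu)=\int x^{\otimes km}\,d\nu(x)$ and the seminorm
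\[
\|\nu\|^2=\sum_{k=1}^M|T_k(\nu)|^2=\iint g(s)\,d\nu\,d\nu ,
\]
where $|\cdot|$ is the Euclidean norm of a tensor.

Let $s_1^is_2^js_3^l$ be a monomial of $H$. Its integral against $d\nu_1(x)\,d\nu_2(y)\,d\nu_3(z)$ equals $\tr(XYZ)$, where
\[
X=\int x^{\otimes jm}(x^{\otimes im})^Td\nu_1,\qquad Y=\int y^{\otimes im}(y^{\otimes lm})^Td\nu_2,\qquad Z=\int z^{\otimes lm}(z^{\otimes jm})^Td\nu_3 .
\]
The Hilbert--Schmidt norms of these matrices are $|T_{i+j}(\nu_1)|$, $|T_{i+l}(\nu_2)|$, and $|T_{j+l}(\nu_3)|$. By \eqref{e.split}, all three indices lie between $1$ and $M$. Therefore
\begin{equation}\label{e.tri}
\Big|\iiint H\,d\nu_1\,d\nu_2\,d\nu_3\Big|\le C\|\nu_1\|\,\|\nu_2\|\,\|\nu_3\| .
\end{equation}

Put $\xi=\mu-\sigma$ and expand $J(\sigma+\xi)$. Integrating a rotationally invariant kernel against $\sigma$ in all variables but one gives a constant. As $\xi$ has total mass zero, all terms linear in $\xi$ vanish. Using \eqref{e.split} and \eqref{e.tri}, we obtain
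\[
J(\mu)-J(\sigma)\ge\Lambda|T_1(\xi)|^2+\|\xi\|^2-C\big(3\|\sigma\|+\|\xi\|\big)\|\xi\|^2 .
\]
For the same reason, $\|\sigma\|^2+\|\xi\|^2=\|\mu\|^2\le M\alpha(\mu)$. So any $\eta$ with $4C\sqrt{M\eta}\le1$ has the required property.
\end{proof}

\subsection{The well containing the tilings}
We first show that a periodic tiling gives a ground state.

\begin{lemma}\label{l.zero}
If $\mathcal T$ admits a periodic tiling, then for all sufficiently large $d$ there is $\mu\in\mathbb P(\mathbb S^{d-1})$ with $J(\mu)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.patch} there is a $6$-regular patch, say on $n$ vertices. Let $a_{xy}\in\mathcal A$ equal $1$ for $x=y$, the color value for an edge $xy$, and $\frac12$ otherwise. With $t_0=2^{-1/m}$, write
\[
\big(a_{xy}^{1/m}\big)_{x,y}=t_0\mathbf 1\mathbf 1^T+(1-t_0)\mathrm{Id}+E .
\]
The derivative of $s^{1/m}$ on $[\frac12,1]$ lies between $1/m$ and $2/m$. Hence $1-t_0\ge\frac1{2m}$, while each row of the symmetric matrix $E$ has six nonzero entries, of size at most $\frac1{12m}$. So $\|E\|\le1-t_0$, and the matrix above is the Gram matrix of $n$ unit vectors in $\mathbb R^d$ for every $d\ge n$.

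Let $\mu$ be the uniform measure on these vectors. On its support, $\mathbf s$ takes values in $\mathcal Z$, so $\Phi_0,\Phi_1,\Phi_2$ vanish. By regularity, the inner integral in \eqref{e.J3} equals $(6-6)/n=0$ at every point of the support.
\end{proof}

The converse is quantitative. It is essential that neither the exponent nor the constant depends on $m$.

\begin{lemma}\label{l.far}
If $\mathcal T$ admits no periodic tiling, then every $\mu\in\mathbb P(\mathbb S^{d-1})$ satisfies
\[
\beta(\mu)+J_2(\mu)+J_3(\mu)\ge c\,d^{-24r}.
\]
\end{lemma}

\begin{proof}
Let $0<\delta\le\frac12\,4^{-r}$, and suppose that $\beta(\mu)$, $J_2(\mu)$, and $J_3(\mu)$ are at most $\delta$. It suffices to prove that $d^{-2r}\le C\delta^{1/12}$. For $s\in[0,1]$ let $[s]$ be the nearest element of $\mathcal A$, the smaller one in case of a tie. We shall estimate from both sides the probability
\[
\kappa=(\mu\otimes\mu)\{(x,y):[s(x,y)]=1\}.
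\]

\emph{Step 1: rounding.} The zeros of $p$ are double, so $|s-[s]|^2\le Cp(s)$ on $[0,1]$. Together with \eqref{e.J3}, this gives
\begin{equation}\label{e.psi}
\Big|\iint\psi([s])\,d\mu\,d\mu\Big|\le J_3(\mu)^{1/2}+C\beta(\mu)^{1/2}\le C\delta^{1/2}.
\end{equation}
The nonnegative function $\Phi_2+p(s_1)+p(s_2)+p(s_3)$ vanishes in $[0,1]^3$ exactly on $\mathcal Z$. Every $\mathbf s$ close enough to $\mathcal Z$ is rounded to an element of $\mathcal Z$. By compactness, the function is at least $c$ wherever $([s_1],[s_2],[s_3])\notin\mathcal Z$. Hence three independent points with distribution $\mu$ produce a rounded triple outside $\mathcal Z$ with probability at most $C\delta$.

\emph{Step 2: the upper bound.} Take $n\ge3$ independent points $x_1,\dots,x_n$ with distribution $\mu$. Put $a_{ij}=[s(x_i,x_j)]$ and
\[
L=\frac1{n^2}\sum_{i,j}\psi(a_{ij}),\qquad\widehat\kappa=\frac1{n^2}\#\{(i,j):a_{ij}=1\}.
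\]
With probability at least $1-Cn^3\delta$, all triples $(a_{ij},a_{ik},a_{jk})$ belong to $\mathcal Z$. Suppose that this happens.

The only triples in $\mathcal Z$ that contain $1$ are the permutations of $(1,a,a)$. So the condition $a_{ij}=1$ defines an equivalence relation, and $a_{ij}$ depends only on the classes of $i$ and $j$. The classes are therefore the vertices of a patch. Give each class the weight equal to its size divided by $n$. Then $L$ is the left side of the inequality in Lemma \ref{l.weights} and $\widehat\kappa=\sum w_x^2$. Thus $L\ge\widehat\kappa^3/8$.

For an arbitrary sample we still have $L\ge-1$ and $\widehat\kappa\le1$. Since $\mathbb E\widehat\kappa\ge\kappa$, Jensen's inequality yields
\[
\mathbb EL\ge\kappa^3/8-Cn^3\delta .
\]
On the other hand, \eqref{e.psi} gives $\mathbb EL\le C\delta^{1/2}+6/n$. Taking $n=\lceil3\delta^{-1/4}\rceil$, we conclude that
\begin{equation}\label{e.kup}
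\kappa\le C\delta^{1/12}.
\end{equation}

\emph{Step 3: the lower bound.} We use a robust version of the polynomial bound for few-distance sets \cite{DGS}, localized to keep the constants independent of $m$.

For $s\le\frac14$ we have $p(s)\ge4^{-r}$. So the set of pairs with $s\le\frac14$ has measure at most $4^r\delta\le\frac12$. Hence there is a point $z$ such that $Y=\{x:s(x,z)>\frac14\}$ satisfies $\mu(Y)\ge\frac12$.

Define $\varphi\in(0,\frac\pi2)$ by $\cos^m\varphi=\frac14$. Since $m\ge10$, the number $\varepsilon=\sin^2\varphi=1-4^{-2/m}$ is at most $\frac13$. Therefore
\[
\cos2\varphi=1-2\varepsilon\ge(1-\varepsilon)^4=\cos^8\varphi .
\]
The lines spanned by any two points of $Y$ form an angle of at most $2\varphi$, so $s\ge4^{-8}$ on $Y\times Y$. Consider the kernel
\[
K(x,y)=\prod_{a\in\mathcal A\setminus\{1\}}\frac{\langle x,y\rangle^2-a^{2/m}}{1-a^{2/m}} .
\]
We have $\langle x,y\rangle^2=s^{2/m}$, and the derivative of $s^{2/m}$ on $[4^{-8},1]$ lies between $2/m$ and $4^8\cdot2/m$. On $Y\times Y$, each factor of $K$ is thus at most $4^8|s-a|/(1-a)$ in absolute value. If $[s]\ne1$, then $1-s\ge c$. It follows that
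\[
K^2\le C\big(\mathbf 1_{\{[s]=1\}}+p(s)\big)\quad\text{on }Y\times Y .
\]

On the sphere, each function $K(\cdot,y)$ agrees with a homogeneous polynomial of degree $2(r-1)$. So the self-adjoint integral operator with kernel $K$ on $L^2(Y,\mu)$ has rank at most $d^{2r}$. Its trace is $\mu(Y)$, because $K(x,x)=1$. The Cauchy--Schwarz inequality for its eigenvalues gives
\[
\frac14\le\mu(Y)^2\le d^{2r}\iint_{Y\times Y}K^2\,d\mu\,d\mu\le Cd^{2r}(\kappa+\delta).
\]
Combined with \eqref{e.kup}, this shows that $d^{-2r}\le C\delta^{1/12}$.
\end{proof}

\subsection{Comparison of the two wells}

\begin{proof}[Proof of Theorem \ref{t.poly}]
Put $q=24r$. If $\alpha(\mu)>\eta$, then $J_1(\mu)\ge c\beta(\mu)$ by Lemma \ref{l.wells}. Hence \eqref{e.lower} and Lemma \ref{l.far} provide a constant $c_*$ with the following property:
\begin{equation}\label{e.gap}
\text{if $\mathcal T$ has no periodic tiling and $\alpha(\mu)>\eta$, then }J(\mu)\ge c_*d^{-q}.
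\end{equation}
The constant $c_*$ depends only on $\mathcal A$, $\mathcal Z$, and the color values, so it can be computed without knowing whether a periodic tiling exists. By \eqref{e.split}, the polynomial $\Phi$ is divisible by $s_1$, and thus $J(\sigma)\le C_*\alpha(\sigma)$ for a computable constant $C_*$.

For even $m>2q$ and every $d\ge2$, the standard formula for the moments of $\sigma$ gives
\[
\alpha(\sigma)=\prod_{j=0}^{m/2-1}\frac{2j+1}{d+2j}\le(2q)^q\,d^{-q}\prod_{j=q}^{m/2-1}\frac{2j+1}{2j+2}.
\]
The last product does not depend on $d$, and it tends to $0$ as $m\to\infty$. We can therefore compute an even $m>2q$ such that
\begin{equation}\label{e.choice}
\alpha(\sigma)<\eta\quad\text{and}\quad J(\sigma)\le c_*d^{-q}\qquad\text{for all }d\ge2 .
\end{equation}
This completes the definition of $F$.

The set $\{\mu:\alpha(\mu)<\eta\}$ is a weak-$*$ neighborhood of $\sigma$, so (i) follows from Lemma \ref{l.near}. For (ii), apply Lemma \ref{l.near} when $\alpha(\mu)\le\eta$, and \eqref{e.gap} together with \eqref{e.choice} when $\alpha(\mu)>\eta$. For (iii), note that
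\[
J(\sigma)\ge J_1(\sigma)=\alpha(\sigma)\beta(\sigma)>0,
\]
and use Lemma \ref{l.zero}. The final assertion now follows from Theorem \ref{t.gk}.
\end{proof}

\section{Piecewise linear kernels on a fixed sphere}\label{s.pl}

In view of Proposition \ref{p.tarski}, undecidability on a single sphere requires kernels that are not polynomials. Piecewise linear kernels are already enough.

\begin{theorem}\label{t.pl}
From a program one can compute a symmetric piecewise linear function $F(u,v,t)$ such that, for each $d\ge2$, the measure $\sigma$ minimizes $I_F$ on $\mathbb S^{d-1}$ if and only if the program does not halt. In particular, for every fixed $d\ge2$, no algorithm decides whether $\sigma$ minimizes a given three-input piecewise linear energy on $\mathbb S^{d-1}$.
\end{theorem}

\subsection{Kernels on an interval}
A third input can serve as a pole from which the other two are viewed. In this way rotationally invariant three-input kernels contain two-input kernels with no invariance at all.

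\begin{lemma}\label{l.pole}
Let $Q$ be a continuous symmetric kernel on $[0,1]^2$ with $Q(0,v)=0$. Extend it to $[-1,1]^2$ as an odd function of each variable, and put
\[
F(u,v,t)=Q(u,v)+Q(v,t)+Q(t,u).
\]
For each $d\ge2$, the measure $\sigma$ minimizes $I_F$ on $\mathbb S^{d-1}$ if and only if $Q$ is positive definite on $[0,1]$.
\end{lemma}

\begin{proof}
We have $I_F(\mu)=3\int G_\mu(z)\,d\mu(z)$, where
\[
G_\mu(z)=\iint Q(\langle x,z\rangle,\langle y,z\rangle)\,d\mu(x)\,d\mu(y).
\]
Since $Q$ is odd in each variable, $I_F(\sigma)=0$. If $Q$ is positive definite on $[0,1]$, then so is its extension $\sgn(u)\sgn(v)Q(|u|,|v|)$. In that case $I_F(\mu)\ge0$ for every $\mu\in\mathbb P(\mathbb S^{d-1})$.

Otherwise, there are $u_i\in[0,1]$ and real $c_i$ with $\sum|c_i|=1$ and $\sum c_ic_jQ(u_i,u_j)<0$. Fix a unit vector $e$, and choose unit vectors $x_i$ with $\langle x_i,e\rangle=\sgn(c_i)u_i$. The measure $\nu=\sum|c_i|\delta_{x_i}$ satisfies $G_\nu(e)=G_\nu(-e)<0$. Put
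\[
\mu=\tfrac{1-\varepsilon}2(\delta_e+\delta_{-e})+\varepsilon\nu .
\]
By oddness, the antipodal pair makes no contribution to $G_\mu$, so $G_\mu=\varepsilon^2G_\nu$. Consequently,
\[
I_F(\mu)=3\varepsilon^2\Big((1-\varepsilon)G_\nu(e)+\varepsilon\int G_\nu\,d\nu\Big),
\]
which is negative for small $\varepsilon>0$.
\end{proof}

\subsection{Programs as operators}
We work in $L^2([0,1];\mathbb C)$, with Fourier coefficients $\hat f(k)$, $k\in\mathbb Z$. For a positive integer $b$, consider the isometry $V_b$ and its adjoint,
\[
V_bf(x)=f(bx\bmod1),\qquad V_b^*f(x)=\frac1b\sum_{j=0}^{b-1}f\Big(\frac{x+j}b\Big).
\]
The operator $V_b$ moves frequency $k$ to frequency $bk$, and $E_b=V_bV_b^*$ is the orthogonal projection onto the frequencies divisible by $b$. Let $\mathcal R$ be the algebra over $\mathbb Q$ generated by all the operators $V_b$ and $V_b^*$. Its elements map real functions to real functions.

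\begin{lemma}\label{l.pl}
For $A\in\mathcal R$, the function $Q(u,v)=\langle A\mathbf 1_{[0,u]},\mathbf 1_{[0,v]}\rangle$ is piecewise linear on $[0,1]^2$. An expression for it can be computed from an expression for $A$.
\end{lemma}

\begin{proof}
Call an operator \emph{elementary} if it has the form $f\mapsto\mathbf 1_{[x_0,x_1]}\cdot(f\circ\phi)$, where $0\le x_0\le x_1\le1$ are rational and $\phi$ is an increasing affine map with rational coefficients that sends $[x_0,x_1]$ into $[0,1]$. The generators of $\mathcal R$ are rational combinations of elementary operators, and a product of elementary operators is elementary or zero. For an elementary operator, the function in question equals
\[
\max\big(0,\ \min(x_1,\phi^{-1}(u),v)-x_0\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{l.op}
From a program one can compute a self-adjoint operator $A\in\mathcal R$ which is positive semidefinite if and only if the program does not halt.
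\end{lemma}

\begin{proof}
Let $D=b_1\cdots b_\ell$, and define
\[
W=\sum_{i=1}^\ell\Big(\prod_{j<i}(\mathrm{Id}-E_{b_j})\Big)V_{b_i}V_{a_i}^*,\qquad
\Pi=\prod_{j=1}^\ell(\mathrm{Id}-E_{b_j}),\qquad
P=E_N\prod_{\substack{q\mid D\\ q\text{ prime}}}(\mathrm{Id}-E_{Nq}).
\]
Then $\widehat{Wf}(k)=\hat f(T(k))$ if $k$ is not terminal, and $\widehat{Wf}(k)=0$ if it is. Also $\|W\|\le\ell$. The operator $\Pi$ projects onto the terminal frequencies, and $P$ projects onto the frequencies $Nn$ with $\gcd(n,D)=1$. Multiplication by such an $n$ does not affect divisibility by any $b_i$. So the orbit of $Nn$ is $n$ times the orbit of $N$, and the two orbits terminate together.

Put $\lambda=\frac1{2\ell}$ and
\[
A=4(\mathrm{Id}-\lambda W)^*(\mathrm{Id}-\Pi)(\mathrm{Id}-\lambda W)-P .
\]
The relation $f=\sum_{j\ge0}\lambda^jW^jg$ is equivalent to $g=(\mathrm{Id}-\lambda W)f$, and in these terms
\[
\langle Af,f\rangle=4\|(\mathrm{Id}-\Pi)g\|^2-\|Pf\|^2 .
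\]

If the program does not halt, then $PW^j\Pi=0$ for all $j\ge0$. Hence
\[
\|Pf\|\le\sum_{j\ge0}\lambda^j\|PW^j(\mathrm{Id}-\Pi)g\|\le2\|(\mathrm{Id}-\Pi)g\|,
\]
and $A$ is positive semidefinite.

If $k=T^j(N)$ is terminal for some $j\ge0$, take $g(x)=e^{2\pi ikx}$. Then $(\mathrm{Id}-\Pi)g=0$ and $\hat f(N)=\lambda^j$. Thus $\langle Af,f\rangle\le-\lambda^{2j}<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pl}]
Take $A$ from Lemma \ref{l.op} and the corresponding kernel $Q$ from Lemma \ref{l.pl}. Since $A$ is self-adjoint and preserves real functions, $Q$ is real and symmetric, and clearly $Q(0,v)=0$. The span of the functions $\mathbf 1_{[0,u]}$ is dense in $L^2$. So $Q$ is positive definite if and only if $A$ is positive semidefinite.

With $u_\pm=\max(\pm u,0)$, the odd extension of $Q$ is
\[
Q(u_+,v_+)-Q(u_-,v_+)-Q(u_+,v_-)+Q(u_-,v_-),
\]
which is again piecewise linear. It remains to apply Lemma \ref{l.pole} and Theorem \ref{t.con}.
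\end{proof}

\section{Consequences for energy bounds}\label{s.cons}

The optimality of $\sigma$ is usually proved by exhibiting a finite certificate, for instance a polynomial identity that writes the energy, up to a constant, as a combination of manifestly nonnegative terms. Our theorems limit every method of this kind.

\begin{corollary}\label{c.limits}
Let $\mathcal O$ be the set of symmetric $F\in\mathbb Z[u,v,t]$ for which $\sigma$ minimizes $I_F$ on every sphere. Let $\mathcal O_d$ be the set of symmetric piecewise linear $F$ for which $\sigma$ minimizes $I_F$ on $\mathbb S^{d-1}$.
\begin{enumerate}[(i)]
\item Neither $\mathcal O$ nor any $\mathcal O_d$, $d\ge2$, is recursively enumerable. Hence every sound system of finite, algorithmically checkable certificates fails to certify some member of each of these sets.
\item There is no computable function $b$ such that, for every symmetric polynomial $F\in\mathbb Z[u,v,t]$ outside $\mathcal O$, the measure $\sigma$ fails to be a minimizer in some dimension $d\le b(F)$.
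\item If ZFC is consistent, then each of the sets $\mathcal O$ and $\mathcal O_d$ contains a kernel whose membership cannot be proved in ZFC.
\end{enumerate}
\end{corollary}

\begin{proof}
The tile sets that admit a periodic tiling can be enumerated, and so can the programs that halt. By Theorems \ref{t.gk} and \ref{t.con}, their complements cannot. Theorems \ref{t.poly} and \ref{t.pl} reduce these complements to $\mathcal O$ and $\mathcal O_d$, which proves (i).

A function $b$ as in (ii), together with Proposition \ref{p.tarski}, would decide membership in $\mathcal O$.

For (iii), observe that a periodic tiling or a halting computation can be verified in ZFC, and that the proofs of our theorems can be carried out there. So, if ZFC is consistent, it proves no false assertion of optimality for the kernels that we have constructed. If it proved all the true ones, enumerating proofs would enumerate the two complements above.
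\end{proof}

These results concern effective criteria. They do not exclude descriptions by infinitely many conditions, of which Lemma \ref{l.pole} is an example, nor effective criteria for narrower classes of kernels. The polynomials of Theorem \ref{t.poly} have very large degree, and we do not know whether the problem remains undecidable when the degree is bounded. For each fixed $n\ge3$, Theorems \ref{t.poly} and \ref{t.pl} show that a general criterion comparable to Proposition \ref{p.two} does not exist.

\end{document}
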